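\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A (Comparison of analytic torsion)}
\newtheorem*{thmB}{Theorem B (Comparison of Reidemeister torsion)}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\loc}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Lef}{\mathrm{Lef}}
\newcommand{\bs}{\backslash}

\begin{document}

\title{Equivariant Torsion and Base Change by Counting Fixed Points}
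\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Is automorphic base change needed to compare torsion on arithmetic manifolds related by base change? Let $D$ be a quaternion division algebra over an imaginary quadratic field $F$, and let $E/F$ be tamely ramified and cyclic of odd prime degree. Lipnowski expressed the Galois-twisted torsion of certain locally symmetric spaces for $D_E^\times$ through the ordinary torsion of spaces for $D^\times$. We prove his comparison theorem, for all of his level structures, without automorphic representations. The comparison comes from an equality between two sets of fixed points.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Let $X$ be a symmetric space of fundamental rank one. Bergeron and Venkatesh \cite{BV} showed that compact arithmetic quotients of $X$, with suitable coefficients, have exponentially large torsion in their cohomology. Calegari and Venkatesh \cite{CV} predict that torsion classes obey functoriality, so base change should carry this torsion to spaces of higher fundamental rank. Lipnowski \cite{L1} proved a numerical form of this prediction for quaternion algebras.

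His proof compares spectra one automorphic representation at a time. It uses global and local base change, the Jacquet--Langlands correspondence, multiplicity one, and Kottwitz's fundamental lemma. At ramified places it also uses the local Langlands correspondence, the classification of representations of $\PGL_2$, and Euler--Poincar\'e functions. We know of no other proof of the exact comparison. Bergeron and Lipnowski \cite{BL} treat more general groups, but obtain a limit formula.

The goal of this paper is a direct proof that uses none of these tools.

\subsection{Setup for the main results}

\subsubsection{The level structures}
Let $D$ be a quaternion division algebra over an imaginary quadratic field $F$, and let $\G$ be the adjoint group of $D^\times$. Let $E/F$ be cyclic of odd prime degree $p$, with Galois group $\langle\sigma\rangle$. Let $\Sigma$ be the set of places of $F$ that ramify in $E$. We assume that at each $v\in\Sigma$ the ramification is tame and $D$ is split. Write $E_v=E\otimes_FF_v$.

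Let $\U=\prod_v\U_v\subset\G(\A_E^{\rm fin})$ be a compact open subgroup that is \emph{tamely parahoric} \cite[Definition 6.16]{L1}. This means the following.
\begin{itemize}
\item If $v$ splits in $E$, then $\U_v=U_v^p$ for a compact open subgroup $U_v\subset\G(F_v)$.
\item If $v$ is inert and $D_v$ is a division algebra, then $\U_v$ is the image of the units of the maximal order of $D\otimes E_v$.
\item If $v$ is inert and $D_v$ is split, then $\U_v$ is the pointwise stabilizer of a vertex or an edge of the tree of $\PGL_2(F_v)$.
\item If $v\in\Sigma$, then $\U_v=\PGL_2(O_{E_v})$.
\end{itemize}
Put $U_v=\U_v\cap\G(F_v)$ and $U_0=\prod_vU_v$. For $v\in\Sigma$, put $K_v=\PGL_2(O_{F_v})$ and let $I_v\subset K_v$ be the standard Iwahori subgroup. Let $J_v\subset I_v$ consist of the elements whose two diagonal entries have ratio a $p$th power in the residue field $k_v$. Tameness forces $q_v=|k_v|\equiv1\pmod p$, so $J_v$ is normal of index $p$ in $I_v$. Define subgroups $U\subset U_0$ and constants $c_U$ by expanding
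\[
\sum_Uc_U[U]=\prod_{v\notin\Sigma}[U_v]\times\prod_{v\in\Sigma}\Big([K_v]-\tfrac12[I_v]+\tfrac12[J_v]\Big).
\]
These are the constants of \cite[Theorem 6.17]{L1}. There $[K_v]$ is written as the average of two conjugate subgroups, which give isomorphic spaces and bundles.

\subsubsection{The spaces and the local systems}
Let $X$ be hyperbolic $3$-space. Put $\cS=\G(\A_E^{\rm fin})/\U$ and $S_U=\G(\A_F^{\rm fin})/U$, and
\[
\M=\G(E)\bs(X^p\times\cS),\qquad M_U=\G(F)\bs(X\times S_U).
\]
Since $p$ is odd, $D_E$ is a division algebra, so all of these are compact orbifolds. We give $X^p$ the product metric, and order its factors so that $\sigma(x_1,\dots,x_p)=(x_2,\dots,x_p,x_1)$.

Let $\rho$ be a finite dimensional complex representation of the real Lie group $\PGL_2(\C)$. It defines a flat bundle $L\to M_U$ with the usual invariant metric \cite[\S3]{BV}. The matching bundle $\loc\to\M$ comes from $\rho^{\boxtimes p}$, with the tensor product metric and with $\sigma$ shifting the factors. For
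\[
\rho_{a,b}=\mathrm{Sym}^{2a}\C^2\otimes\overline{\mathrm{Sym}^{2b}\C^2},\qquad a\ne b,
\]
both $L$ and $\loc$ are acyclic (\cite[II.6.12]{BW}, \cite[Lemma 4.1]{BV}).

\subsubsection{Analytic and Reidemeister torsion}
Let $\Delta_j$ be the Laplacian on $\loc$-valued $j$-forms. Omitting zero eigenvalues, set
\[
Z_\sigma(s)=\tfrac12\sum_j(-1)^jj\,\tr(\sigma\Delta_j^{-s}),\qquad\log\tau_\sigma(\M,\loc)=Z_\sigma'(0).
\]
Define $Z_U(s)$ and $\tau(M_U,L)$ in the same way, without $\sigma$.

Reidemeister torsion is defined for manifolds. When we discuss it, we therefore assume that $\G(E)$ acts freely on $X^p\times\cS$; then the $M_U$ are manifolds too. For acyclic coefficients, $RT_\sigma$ and $RT$ are given by the same formulas applied to the Morse--Smale cochain complex, metrized by the fibres at the critical points. On $\M$ we use an invariant Morse function whose Hessian is positive definite normal to $\M^\sigma$, with an invariant gradient satisfying Smale transversality. Such data exist (\cite[\S1]{BZ}, \cite{BaL}).

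\subsection{The main results}

\begin{thmA}
For every $\rho$ and every $t>0$,
\begin{equation}\label{heat}
\tr\big(\sigma e^{-t\Delta_j}\mid\M,\loc\big)=
\begin{cases}
\sum_Uc_U\,\tr\big(e^{-pt\Delta_i}\mid M_U,L\big)&\text{if }j=pi,\\
0&\text{if }p\nmid j.
\end{cases}
\end{equation}
Consequently
\begin{equation}\label{at}
\log\tau_\sigma(\M,\loc)=p\sum_Uc_U\big(\log\tau(M_U,L)-Z_U(0)\log p\big),
\end{equation}
and $Z_U(0)=0$ when $L$ is acyclic.
\end{thmA}

Dividing the metric on $M_U$ by $p$ removes the last term of \eqref{at} for every $\rho$. If $E/F$ is unramified, the formula then reads $\tau_\sigma(\M,\loc)=\tau(M_{U_0},L)^p$.

\begin{thmB}
If $\rho=\rho_{a,b}$ with $a\neq b$, then
\[
\log RT_\sigma(\M,\loc)=p\sum_Uc_U\log RT(M_U,L).
\]
\end{thmB}

Theorem B is the main comparison theorem \cite[Theorem 7.4]{L1}. Theorem A is its analytic form, \cite[Corollary 4.15 with Theorem 6.17]{L1}.

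\subsection{Tools and earlier work}
The proof has three ingredients.
\begin{itemize}
\item[(a)] \emph{Conjugacy classes.} We write both heat traces as sums over conjugacy classes and compare terms. This is the method of Saito, Shintani and Langlands \cite{Lan}. For a compact quotient and odd $p$, it needs only basic facts about quaternion algebras, Hilbert's Theorem 90 and the Hasse norm theorem.

\item[(b)] \emph{Fixed points.} Given $\gamma$, we look for an element $\epsilon$ of norm $\gamma$ that fixes every point of $\cS$ fixed by $\gamma$. For such an $\epsilon$, the fixed points of $\epsilon\sigma$ are exactly the common fixed points of $\gamma$ and $\sigma$, so no orbital integral has to be evaluated. We find $\epsilon$ in the order generated by $\gamma$. Scholze \cite[\S3]{Sch} uses this device for unramified base change, to compare centralizers in finite groups. At inert places it recovers the case of Kottwitz's theorem \cite{K} used in \cite{L1}. We observe that it also works at tamely ramified places, where it replaces the representation theory of \cite[\S6]{L1}.

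\item[(c)] \emph{The equivariant Cheeger--M\"uller theorem} of Bismut and Zhang \cite{BZ}. As in \cite{L1}, this takes us from Theorem A to Theorem B. The vanishing of its local terms is due to Lipnowski \cite{L2}; we include a short verification.
\end{itemize}

\subsection{Outline}
\begin{itemize}
\item In \S\ref{classes} we list the twisted conjugacy classes.
\item In \S\ref{local} we compare fixed points at the finite places.
\item In \S\ref{traces} we prove Theorem A, and in \S\ref{rt} Theorem B.
\item In \S\ref{growth} we derive consequences for the size and growth of torsion cohomology. That section is not used in the proofs of the main results.
\end{itemize}

\subsection{Notation}
\begin{itemize}
\item $\Nm\,\delta=\delta\,\sigma(\delta)\cdots\sigma^{p-1}(\delta)$. In $\G(E)\rtimes\langle\sigma\rangle$ this is $(\delta\sigma)^p$.
\item $\cS_v=\G(E_v)/\U_v$. We write $S_0$ and $M_0$ for $S_{U_0}$ and $M_{U_0}$. Note that $S_0\subset\cS$.
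\item A group element written as a superscript denotes its fixed points.
\end{itemize}

\section{Twisted conjugacy classes}\label{classes}

Choose one quadratic subfield $B\subset D$ in each isomorphism class over $F$, and let $T\subset\G$ be the torus with $T(F)=B^\times/F^\times$. Sums and unions over $T$ run over these tori. The algebra $B_E=B\otimes_FE$ is a field, cyclic of degree $2p$ over $F$, and $B$ is its only quadratic subextension.

\subsection{Norms in a torus}

\begin{lem}\label{torus}
\begin{itemize}
\item[(i)] If $\delta,\epsilon\in T(E)$ have the same norm, then $\delta\sigma=u\,\epsilon\sigma\,u^{-1}$ for some $u\in T(E)$. The same holds with $T(\A_E)$ in place of $T(E)$.
\item[(ii)] If $\gamma\in T(F)$ is a norm from $T(\A_E)$, then it is a norm from $T(E)$.
\end{itemize}
\end{lem}

\begin{proof}
The map $x\mapsto x/\bar x$ sends $T$ to $\mathrm{Res}_{B/F}\mathbb G_m$, and its composite with the projection back to $T$ is squaring. Tate cohomology of $\langle\sigma\rangle$ is killed by the odd number $p$. So this map embeds the Tate cohomology of $T(E)$ in that of $B_E^\times$, and the Tate cohomology of $T(\A_E)$ in that of the id\`eles of $B_E$. Now (i) follows from Hilbert's Theorem 90 for $B_E/B$ and its id\`elic version. Part (ii) follows from the Hasse norm theorem for the cyclic extension $B_E/B$.
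\end{proof}

\subsection{A partition of the coset $\G(E)\sigma$}
Let $W_T$ be the normalizer of $B_E$ in $\G(E)$. By Skolem--Noether, $W_T=T(E)\sqcup T(E)w$, where $w\in\G(F)$ induces the nontrivial automorphism of $B$. Thus $W_T$ acts by conjugation on
\[
\widetilde T=\{\delta\sigma:\delta\in T(E),\ \Nm\,\delta\ne1\}.
\]

\begin{lem}\label{partition}
We have
\[
\G(E)\sigma=\bigsqcup_{g\in\G(E)/\G(F)}\{g\sigma g^{-1}\}\ \sqcup\ \bigsqcup_T\ \bigsqcup_{g\in\G(E)/W_T}g\widetilde Tg^{-1}.
\]
\end{lem}

\begin{proof}
Let $d\in D_E^\times$ lift $\delta\in\G(E)$, and put $y=\Nm\,d$. We use twice that an extension of odd degree is injective on the $2$-torsion of the Brauer group.

Suppose that $\Nm\,\delta=1$. Then $x\mapsto d\sigma(x)d^{-1}$ is a descent datum on $D_E$. Its fixed algebra $D'$ satisfies $D'_E=D_E$, so $D'\cong D$. An isomorphism $D\to D'$ extends to an automorphism of $D_E$, which is conjugation by some $g\in\G(E)$. Then $\delta\sigma=g\sigma g^{-1}$. The centralizer of $\sigma$ in $\G(E)$ is $\G(F)$.

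Suppose that $\Nm\,\delta\neq1$. Since $\sigma(y)=d^{-1}yd$, the reduced characteristic polynomial of $y$ has coefficients in $F$. So $F[y]$ is a quadratic field over $F$. Its degree $p$ extension $E[y]$ splits $D$. Hence $F[y]$ splits $D$, and is isomorphic to one of the fields $B$. By Skolem--Noether, after conjugating $\delta\sigma$ we may assume $y\in B$. Then $\sigma(y)=y$, so $d$ commutes with $y$ and lies in $B_E$. Thus $\delta\sigma\in\widetilde T$.

Finally, suppose that $g\widetilde Tg^{-1}$ meets $\widetilde{T'}$. A nontrivial element of $\G(E)$ determines the quadratic subfield of $D_E$ containing its lifts. Taking $p$th powers therefore gives $gB_Eg^{-1}=B'_E$. Hence $B\cong B'$, so $T=T'$ and $g\in W_T$.
\end{proof}

\section{Fixed points at the finite places}\label{local}

\subsection{The fixed points of $\sigma$}

\begin{lem}\label{sigmafixed}
If $v\notin\Sigma$, then $\cS_v^\sigma=\G(F_v)/U_v$. If $v\in\Sigma$, then $\cS_v^\sigma$ is the disjoint union of $\G(F_v)/K_v$ and $\frac{p-1}2$ copies of $\G(F_v)/I_v$, as a $\G(F_v)$-set.
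\end{lem}

\begin{proof}
If $v$ splits, $\cS_v^\sigma$ is the diagonal of $(\G(F_v)/U_v)^p$. If $v$ is inert and $D_v$ is a division algebra, the valuation of the reduced norm identifies both $\cS_v$ and $\G(F_v)/U_v$ with $\Z/2$.

In the remaining cases, $\cS_v$ is the set of vertices or of oriented edges of the tree of $\PGL_2(E_v)$. A fixed vertex is the class of a lattice $\Lambda\subset E_v^2$ with $\sigma\Lambda=c\Lambda$. Since $\sigma^p=1$, the scalar $c$ is a unit, so $\sigma\Lambda=\Lambda$. If $v$ is inert, Galois descent gives $\Lambda=\Lambda^\sigma\otimes O_{E_v}$, which proves the claim.

If $v\in\Sigma$, then $O_{F_v}$ contains $1/p$ and the $p$th roots of unity, and $E_v=F_v(\varpi)$ with $\varpi^p$ a uniformizer of $F_v$. So $\Lambda$ is spanned by eigenvectors of $\sigma$. By Nakayama's lemma two of them form an $O_{E_v}$-basis. They have the form $\varpi^ie_1,\varpi^je_2$, with $e_1,e_2$ a basis of $F_v^2$. Conversely, all such lattices are stable.

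Thus $\cS_v^\sigma$ is the vertex set of the tree of $\PGL_2(F_v)$ after each edge is cut into $p$ pieces. Since $p$ is odd, each new vertex has a unique nearest old vertex. It is specified by an oriented edge leaving that old vertex and a distance in $\{1,\dots,\frac{p-1}2\}$.
\end{proof}

The projections $\G(F_v)/I_v\to\G(F_v)/K_v$ therefore define a $\G(F)$-equivariant map $\cS^\sigma\to S_0$ with finite fibres.

\subsection{Choosing an element of given norm}
Suppose that $v$ does not split in $E$. Then $\U_v$ is the image of $\mathcal O^\times$ for an $O_{E_v}$-order $\mathcal O\subset D\otimes E_v$.

Let $\gamma\in\G(F)$ fix a point of $\cS_v$. The reduced norm of a lift of $\gamma$ then has even valuation in $E_v$. The ramification index is odd, so it also has even valuation in $F_v$. Hence $\gamma$ has a lift $y\in D_v^\times$ whose reduced norm is a unit, and $y$ is unique up to $O_{F_v}^\times$. For every $g\in\G(E_v)$,
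\begin{equation}\label{fix}
\gamma\text{ fixes }g\,\U_v\iff y\in g\,\mathcal O^\times g^{-1}.
\end{equation}
In particular $y$ is integral.

\begin{defn}
Such a $\gamma$ is \emph{obstructed at $v$} if $v\in\Sigma$ and the characteristic polynomial of $y$ has two roots in $k_v$ whose ratio is not a $p$th power in $k_v$. No element is obstructed at a place outside $\Sigma$.
\end{defn}

\begin{prop}\label{key}
Let $v$ be any finite place, and let $\gamma\in T(F)$, $\gamma\ne1$, fix a point of $\cS_v$. If $\gamma$ is obstructed at $v$, then it is not a norm from $T(E_v)$. Otherwise there is an $\epsilon_v\in T(E_v)$ of norm $\gamma$ that fixes $\cS_v^\gamma$ pointwise, and
\begin{equation}\label{equal}
\cS_v^{\epsilon_v\sigma}=(\cS_v^\sigma)^\gamma.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $\epsilon_v$ has been found. A point fixed by $\epsilon_v\sigma$ is fixed by $(\epsilon_v\sigma)^p=\gamma$. On $\cS_v^\gamma$, the elements $\epsilon_v\sigma$ and $\sigma$ have the same fixed points. This gives \eqref{equal}.

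If $v$ splits, take $\epsilon_v=(1,\dots,1,\gamma)$. Otherwise, let $R=O_{F_v}[y]$ and $R'=O_{E_v}[y]=R\otimes O_{E_v}$. By \eqref{fix}, every element of $R'^\times$ fixes $\cS_v^\gamma$ pointwise. So it suffices to write $y$, up to a scalar, as a norm from $R'^\times$.

\emph{Inert places.} The ring $R$ is a product of complete local rings with finite residue fields, and $R'$ is finite \'etale over $R$. The norm $R'^\times\to R^\times$ is onto modulo the radical, as it is for finite fields. It is then onto by successive approximation, because the trace is onto.

\emph{Ramified places.} Here we look for a $p$th root of $y$ in $R^\times/O_{F_v}^\times$; such a root has norm $\gamma$. The kernel of
\[
R^\times/O_{F_v}^\times\longrightarrow(R/\mathrm{rad}\,R)^\times/k_v^\times
\]
is pro-$\ell$, where $\ell\ne p$ is the residue characteristic. So a root exists as soon as it exists in the target. The ring $R/\mathrm{rad}\,R$ is $k_v$, its quadratic extension, or $k_v\times k_v$. In the first two cases the target has order $1$ or $q_v+1$, which is prime to $p$. In the third case the target is $k_v^\times$, and $y$ maps to the ratio of its eigenvalues. Thus a root exists unless $\gamma$ is obstructed.

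If $\gamma$ is obstructed, we are in the third case. Then $T(E_v)\cong E_v^\times$, and $\gamma$ corresponds to a unit of $F_v$ that is not a $p$th power in $k_v$. A unit that is a norm from $E_v$ is the norm of a unit. It therefore reduces to a $p$th power, since $\sigma$ acts trivially on the residue field. So $\gamma$ is not a norm.
\end{proof}

\subsection{The constants $c_U$}
For $\gamma\in\G(F)$ and $\xi\in S_0^\gamma$, put
\[
m(\gamma,\xi)=\sum_Uc_U\cdot\#\{\text{points of }S_U^\gamma\text{ above }\xi\}.
\]

\begin{lem}\label{weights}
If $\gamma$ is obstructed at some place, then $m(\gamma,\xi)=0$. Otherwise $m(\gamma,\xi)$ is the number of points of $(\cS^\sigma)^\gamma$ above $\xi$.
\end{lem}

\begin{proof}
Both counts are products over $v\in\Sigma$. Let $n$ be the number of $\gamma$-fixed points of $\G(F_v)/I_v$ above $\xi_v$. If $\xi_v$ is the class of an $O_{F_v}$-lattice $\Lambda$, then $n$ is the number of $y$-stable lines in $\Lambda\otimes k_v$. Above each of these $n$ points lie $p$ points of $\G(F_v)/J_v$. By the definition of $J_v$, none of them is fixed if $\gamma$ is obstructed at $v$, and all are fixed if it is not.

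In the obstructed case $n=2$, so the factor of $m$ at $v$ is $1-\frac12\cdot2+0=0$. In the other case it is $1-\frac12n+\frac12pn=1+\frac{p-1}2n$. By Lemma \ref{sigmafixed}, this is the number of $\gamma$-fixed points of $\cS_v^\sigma$ above $\xi_v$.
\end{proof}

\section{Comparison of heat traces}\label{traces}

Fix $t>0$ and a formal variable $z$. The identity \eqref{heat} says that $\widetilde\Theta=\sum_Uc_U\Theta_U$, where
\[
\widetilde\Theta=\sum_jz^j\,\tr(\sigma e^{-t\Delta_j}\mid\M),\qquad
\Theta_U=\sum_iz^{pi}\,\tr(e^{-pt\Delta_i}\mid M_U).
\]

\subsection{The infinite place}
Let $k_t^i$ and $\tilde k_t^j$ be the heat kernels on bundle-valued forms on $X$ and $X^p$. For $\gamma\in\PGL_2(\C)$ and $h\in\PGL_2(\C)^p\sigma$, put
\[
\kappa(\gamma,x)=\sum_iz^{pi}\,\tr\big(k^i_{pt}(x,\gamma x)\,\gamma_*\big),\qquad
\tilde\kappa(h,x)=\sum_jz^j\,\tr\big(\tilde k^j_t(x,hx)\,h_*\big),
\]
where $\gamma_*$ and $h_*$ are the actions on fibres. These functions are invariant under simultaneous conjugation and translation. For instance, $\tilde\kappa(ghg^{-1},gx)=\tilde\kappa(h,x)$. The kernels have Gaussian decay \cite[\S3]{BV} and our quotients are compact, so all sums and integrals below converge absolutely.

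The following calculation is standard; compare \cite[\S8]{Lan} and \cite[\S5]{L2}.

\begin{lem}\label{cyclic}
Let $\epsilon_\infty=(1,\dots,1,\gamma)$. Then
\[
\int_{X^{p-1}}\tilde\kappa\big(\epsilon_\infty\sigma,(x_1,\dots,x_p)\big)\,dx_2\cdots dx_p=\kappa(\gamma,x_1).
\]
\end{lem}

\begin{proof}
The heat kernel of $X^p$ is the tensor product of those of its factors, and $\epsilon_\infty\sigma$ sends $(x_1,\dots,x_p)$ to $(x_2,\dots,x_p,\gamma x_1)$. The shift permutes multidegrees, so only the multidegrees $(i,\dots,i)$ contribute to the trace. On these the Koszul sign is $(-1)^{i^2(p-1)}=1$.

The trace of the map $v_1\otimes\dots\otimes v_p\mapsto A_1v_2\otimes\dots\otimes A_{p-1}v_p\otimes A_pv_1$ is $\tr(A_1\cdots A_p)$. So the integrand is
\[
\sum_iz^{pi}\,\tr\big(k^i_t(x_1,x_2)\,k^i_t(x_2,x_3)\cdots k_t^i(x_p,\gamma x_1)\,\gamma_*\big).
\]
Now apply the semigroup law $p-1$ times.
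\end{proof}

\subsection{Unfolding}
Let $Y=X^p\times\cS$, with the counting measure on $\cS$. For $h\in\G(\A_E)\sigma$, let $\tilde\kappa(h)$ be the function on $Y$ whose value at $(x,\xi)$ is $\tilde\kappa(h_\infty,x)$ if $h\xi=\xi$, and $0$ otherwise. Define $\kappa(\gamma)$ on $X\times S_U$ in the same way. The groups $\G(E)$ and $\G(F)$ act properly on these spaces, with trivial generic stabilizers.

The kernel on a quotient is the sum of the translates of the kernel upstairs. Hence
\[
\widetilde\Theta=\int_{\G(E)\bs Y}\ \sum_{h\in\G(E)\sigma}\tilde\kappa(h).
\]
By Lemma \ref{partition} and $[W_T:T(E)]=2$, this equals
\[
\int_{\G(F)\bs Y}\tilde\kappa(\sigma)+\frac12\sum_T\int_{T(E)\bs Y}\ \sum_{h\in\widetilde T}\tilde\kappa(h).
\]
By Lemma \ref{torus}(i), the $T(E)$-conjugacy classes in $\widetilde T$ are indexed by their norms. The stabilizer of each element is $T(F)$. Choosing $\delta_\gamma\in T(E)$ of norm $\gamma$, we obtain
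\begin{equation}\label{up}
\widetilde\Theta=\int_{\G(F)\bs Y}\tilde\kappa(\sigma)+\frac12\sum_T\ \sum_{1\ne\gamma\in\Nm\,T(E)}\ \int_{T(F)\bs Y}\tilde\kappa(\delta_\gamma\sigma).
\end{equation}
Every $\gamma\ne1$ in $\G(F)$ lies in a unique conjugate of a unique $T(F)$, and $T(F)$ has index two in the normalizer of $B$. So the same unfolding gives
\begin{equation}\label{down}
\Theta_U=\int_{\G(F)\bs(X\times S_U)}\kappa(1)+\frac12\sum_T\ \sum_{1\ne\gamma\in T(F)}\ \int_{T(F)\bs(X\times S_U)}\kappa(\gamma).
\end{equation}

\subsection{Proof of Theorem A}
We compare \eqref{up} and \eqref{down} term by term. Let $(\Gamma,\gamma)$ be either $(\G(F),1)$ or a pair $(T(F),\gamma)$ with $\gamma\ne1$. Sum the corresponding integrals in \eqref{down} with weights $c_U$, and push forward to $S_0$. The result is
\begin{equation}\label{term}
\int_{\Gamma\bs(X\times S_0^\gamma)}m(\gamma,\xi)\,\kappa(\gamma,x).
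\end{equation}
We must show that \eqref{term} is the integral indexed by $\gamma$ in \eqref{up}, and that it is zero if $\gamma$ does not occur there.

\emph{Case 1: $\cS^\gamma$ is empty.} Then $S_0^\gamma$ is empty. So is $\cS^{\delta\sigma}$ for any $\delta$ of norm $\gamma$. Both terms vanish.

\emph{Case 2: $\cS^\gamma$ is nonempty and $\gamma$ is obstructed at some place.} By Proposition \ref{key}, $\gamma$ is not a norm, so it does not occur in \eqref{up}. By Lemma \ref{weights}, \eqref{term} vanishes.

\emph{Case 3: $\cS^\gamma$ is nonempty and $\gamma$ is nowhere obstructed.} Suppose first that $\gamma\ne1$. Let $\epsilon$ have the components $\epsilon_v$ of Proposition \ref{key} and the component $\epsilon_\infty$ of Lemma \ref{cyclic}. For almost all $v$, the element $\gamma$ fixes the coset $\U_v$, and hence so does $\epsilon_v$. Thus $\epsilon\in T(\A_E)$, and $\Nm\,\epsilon=\gamma$.

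By Lemma \ref{torus}, $\gamma$ occurs in \eqref{up}, and $\delta_\gamma\sigma=u\,\epsilon\sigma\,u^{-1}$ for some $u\in T(\A_E)$. Translation by $u$ preserves the measure on $Y$ and commutes with $\Gamma$. So the term of \eqref{up} equals $\int_{\Gamma\bs Y}\tilde\kappa(\epsilon\sigma)$. This also holds for $\gamma=1$, with $\epsilon=1$. In both cases
\[
\int_{\Gamma\bs Y}\tilde\kappa(\epsilon\sigma)
=\int_{\Gamma\bs(X^p\times(\cS^\sigma)^\gamma)}\tilde\kappa(\epsilon_\infty\sigma,x)
=\int_{\Gamma\bs(X\times(\cS^\sigma)^\gamma)}\kappa(\gamma,x).
\]
The first equality is \eqref{equal}. The second is Lemma \ref{cyclic}, since a fundamental domain on the right, multiplied by $X^{p-1}$, is a fundamental domain in the middle. By Lemma \ref{weights}, the last integral is \eqref{term}. This proves \eqref{heat}.

Letting $t\to\infty$ in \eqref{heat} shows that the zero eigenvalues contribute equally to both sides. Remove them and take Mellin transforms. Since $(-1)^{pi}pi=p\cdot(-1)^ii$, we get
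\[
Z_\sigma(s)=p^{1-s}\sum_Uc_UZ_U(s).
\]
Differentiating at $s=0$ gives \eqref{at}.

Finally, $X$ and the fixed sets of the elliptic elements of $\G(F)$ have odd dimension. The small time expansions of the heat traces on $M_U$ therefore have no constant term \cite{Don}. So the zeta function of $\Delta_i$ takes the value $-\dim H^i(M_U,L)$ at $0$, and $Z_U(0)=0$ when $L$ is acyclic. \qed

\section{From analytic torsion to Reidemeister torsion}\label{rt}

\subsection{The formula of Bismut and Zhang}

\begin{thm}[{\cite[Theorem 0.2]{BZ}}]\label{BZ}
Let $g$ be an isometry of finite order of a closed Riemannian manifold $V$. Suppose that it acts on an acyclic flat bundle $(\mathcal F,\nabla)$, preserving a Hermitian metric $\mathsf h$. Let $f$ be an invariant Morse function with an invariant gradient field $\mathsf X$ satisfying Smale transversality. Then
\[
2\log\frac{\tau_g}{RT_g}=\int_{V^g}\theta_g\wedge\mathsf X^*\psi
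+\frac14\sum_{x}(-1)^{\mathrm{ind}_g(x)}\,\tr(g\mid\mathcal F_x)\sum_\beta\big(n_+(\beta,x)-n_-(\beta,x)\big)C_\beta.
\]
Here $\theta_g=\tr(g\,\mathsf h^{-1}\nabla\mathsf h)$ is a $1$-form on $V^g$, and $\psi$ is the Mathai--Quillen current of $TV^g$. The point $x$ runs over the critical points of $f|_{V^g}$, and $\mathrm{ind}_g(x)$ is its index there. The $e^{\pm i\beta}$, $0<\beta\le\pi$, are the eigenvalues of $g$ on the normal bundle, and $(n_+,n_-)$ is the signature of the Hessian of $f$ on the corresponding summand. The constant $C_\beta$ depends only on $\beta$.
\end{thm}

\subsection{Proof of Theorem B}
A point of $\M^\sigma$ lifts to a point of $Y$ fixed by some $h\in\G(E)\sigma$. Since $\G(E)$ acts freely, $h^p=1$. By Lemma \ref{partition}, we may choose the lift so that $h=\sigma$. If $g\in\G(E)$ carries one such lift to another, then $\sigma(g)^{-1}g$ fixes a point, so $g\in\G(F)$. Hence
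\begin{equation}\label{fixedset}
\M^\sigma=\G(F)\bs(X\times\cS^\sigma),
\end{equation}
which is a closed $3$-manifold.

Apply Theorem \ref{BZ} to $(\M,\loc,\sigma)$. The form $\theta_\sigma$ pulls back to a $\PGL_2(\C)$-invariant $1$-form on $X$. It is zero, because $SO(3)$ fixes no nonzero covector. For our Morse function $n_-=0$. So $n_+$ and $\tr(\sigma\mid\loc_x)$ are constant on each component of $\M^\sigma$. The component thus contributes a multiple of its Euler characteristic, which is zero. Therefore $RT_\sigma(\M,\loc)=\tau_\sigma(\M,\loc)$.

The same argument with $g=1$ gives $RT(M_U,L)=\tau(M_U,L)$, a case of M\"uller's theorem \cite{Mu}. Theorem B now follows from Theorem A. \qed

\section{Consequences for torsion cohomology}\label{growth}

This section follows the strategy of \cite[\S8]{L1} and \cite[\S3]{L2}. We keep the hypotheses of Theorem B.

Let $N$ be a number field. We now let $\loc\to\M$ and $L\to M_0$ be local systems of $O_N$-lattices, with $\loc$ equivariant. We assume that for each $\iota:N\hookrightarrow\C$, the bundles $\loc_\iota$ and $L_\iota$ are the matching pair attached to $\rho_{a,b}$ or $\rho_{b,a}$. Pull $L$ back to the covers $M_U$ and $\M^\sigma$ of $M_0$. For estimates at $p$ we need the two lattices to be compatible, as is also assumed in \cite{L2}:
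\begin{equation}\label{tensor}
\loc|_{\M^\sigma}\otimes\Z_p\cong L^{\otimes p}\otimes\Z_p,\quad\text{with $\sigma$ shifting the factors.}
\end{equation}

Let $P(x)=1+x+\dots+x^{p-1}$. Write $A[f]$ for the kernel of $f$ on $A$, and $\sum^*$ for an alternating sum over $i$. Let $M_I$ be the space of level $I_v$ at every $v\in\Sigma$. Put
\begin{gather*}
\Lef=\sum{}^*\Big(\log\big|H^i(\M,\loc)[\sigma-1]\big|-\tfrac1{p-1}\log\big|H^i(\M,\loc)[P(\sigma)]\big|\Big),\\
h_p=\log\big|H^*(\M,\loc)[p^\infty]\big|,\qquad b_p=\log\big|H^*(M_I,L/p)\big|.
\end{gather*}

\subsection{Orders of cohomology groups}

\begin{cor}\label{orders}
There is a rational number $n$ such that
\[
\Lef=p\sum_Uc_U\sum{}^*\log|H^i(M_U,L)|+n\log p.
\]
If \eqref{tensor} holds, then $|n|\ll h_p+b_p$, with a constant independent of the level.
\end{cor}

\begin{proof}
For a complex $A$ of lattices with finite cohomology, put $e(A)=\sum^*\log|H^i(A)|$. If $A$ is metrized, then $\log RT(A\otimes\C)=-e(A)-\sum^*\log\mathrm{covol}(A^i)$; see \cite[\S2]{BV}.

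Let $C$ be the Morse--Smale complex of $\loc$. Theorem B holds for every generator of the Galois group, with the same right side. Average over the generators and sum over $\iota$. The primitive $p$th roots of unity have mean $-1/(p-1)$, so
\begin{equation}\label{exact}
e(C[\sigma-1])-\tfrac1{p-1}\,e(C[P(\sigma)])=p\sum_Uc_U\sum{}^*\log|H^i(M_U,L)|,
\end{equation}
provided the covolume terms cancel.

They do cancel. Representations of $\PGL_2(\C)$ and of its powers have trivial determinant. So the covolume contributed by a free orbit of critical points depends only on the components of $\M$ that it meets. That of a fixed critical point depends only on its component of $\M^\sigma$. All these components have Euler characteristic zero. The same applies to $M_U$.

After inverting $p$, taking the kernel of $\sigma-1$ or $P(\sigma)$ commutes with cohomology. So \eqref{exact} gives the first assertion.

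Now assume \eqref{tensor}. We must bound the $p$-parts of $\Lef$ and of the left side of \eqref{exact}. The first is $O(h_p)$. For the second, let $W$ be a free $O_N\otimes\Z_p$-module. Then $W^{\otimes p}$ is a permutation module. So $H^r(\sigma,W^{\otimes p})$ vanishes for odd $r$, and is the Frobenius twist of $W/p$ for even $r>0$. Free orbits of critical points contribute nothing to $H^r(\sigma,C^i)$ for $r>0$. In particular $\sigma-1$ maps $C$ onto $C[P(\sigma)]$, and
\[
e(C[P(\sigma)])=e(C)-e(C[\sigma-1]).
\]
It remains to bound the cohomology of $C[\sigma-1]$.

Consider the two spectral sequences for the hypercohomology of $\langle\sigma\rangle$ with coefficients in $C$. The one with terms $H^r(\sigma,H^i(C))$ bounds the logarithmic order of its $p$-part by $h_p$ in each degree. The other has bottom row $H^i(C[\sigma-1])$. Each higher row is zero or is the cohomology of $\M^\sigma$ with coefficients in the Frobenius twist of $L/p$. By universal coefficients, such a row has logarithmic order $O(\log|H^*(\M^\sigma,L/p)|)$.

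By Lemma \ref{sigmafixed} and \eqref{fixedset}, $\M^\sigma$ is a disjoint union of $(\frac{p+1}2)^{|\Sigma|}$ spaces. Each is covered by $M_I$ with degree a product of numbers $q_v+1$, which is prime to $p$. By transfer, each higher row has logarithmic order $O(b_p)$. Hence $\log|H^i(C[\sigma-1])[p^\infty]|\ll h_p+b_p$.
\end{proof}

\subsection{Growth}

\begin{cor}\label{grow}
Fix $N$, $a$ and $b$, and let $\U$ run through tamely parahoric levels for which the injectivity radius of $\M$ tends to infinity.
\begin{itemize}
\item[(i)] Let $t(\rho)\ne0$ be the $L^2$-torsion of $\rho$ per unit volume. For each $\iota$,
\[
\frac{\log\tau_\sigma(\M,\loc_\iota)}{\vol(M_0)}\longrightarrow p\,t(\rho_\iota)\prod_{v\in\Sigma}\Big(1+\frac{(p-1)(q_v+1)}2\Big).
\]
\item[(ii)] If \eqref{tensor} holds and $h_p+b_p=o(\vol(M_0))$, then $\Lef/\vol(M_0)$ has a nonzero limit.
\item[(iii)] If \eqref{tensor} holds and $b_p=o(\vol(M_0))$, then
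\[
\liminf\frac{\log|H^*(\M,\loc)|}{\vol(\M)^{1/p}}>0.
\]
\end{itemize}
\end{cor}

\begin{proof}
By \eqref{fixedset}, $M_0$ is totally geodesic in $\M$. So the injectivity radii of its covers $M_U$ tend to infinity. By \cite[Lemma 4.1, Theorem 4.5, \S5]{BV}, $\log\tau(M_U,L_\iota)/\vol(M_U)$ tends to $t(\rho_\iota)$, which is nonzero and has a sign independent of $\iota$. Part (i) follows from Theorem A and $[K_v:J_v]=p[K_v:I_v]=p(q_v+1)$.

Part (ii) follows from (i) and Corollary \ref{orders}. The same two statements give $\vol(M_0)\ll|\Lef|+h_p+b_p$ far enough along the sequence. Both $|\Lef|$ and $h_p$ are $O(\log|H^*(\M,\loc)|)$. Finally, comparing local indices shows that $\vol(\M)/\vol(M_0)^p$ is a constant multiple of
\[
\prod_v\frac{q_v^p+1}{(q_v+1)^p}\le1,
\]
where $v$ runs over the inert places at which $\U_v$ is an Iwahori subgroup. This proves (iii).
\end{proof}

\begin{rem}
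These corollaries differ in a few details from the statements printed in \cite{L1}. We have made the compatibility \eqref{tensor} explicit. The introduction of \cite{L1} announces a bound for $n$ by the mod $p$ cohomology downstairs alone. The estimate used in \cite[\S8]{L1} also involves $h_p$, and we prove only a bound of that form. The product in (i) differs from the one in \cite[Theorem 8.4]{L1}. In (ii) we divide by $\vol(M_0)$ rather than $\vol(\M)^{1/p}$, because the last displayed product need not converge as the level varies.
\end{rem}

\end{document}
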